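\documentclass[aip,jmp]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{{\rm Tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\D}{\mathcal{D}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Scattering correlation functions in chaotic systems: Borel summation of the semiclassical series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study correlations of the $S$ matrix at two energies, for a chaotic cavity with $M$ ideal channels, with or without time-reversal symmetry. Semiclassical theory gives the averages of ${\rm Tr}[S^\dag(E_-)S(E_+)]^n$ as formal series in $1/M$. We prove that these series are Borel summable, and that the Borel sum equals the random matrix result exactly, at finite $M$, when the energy difference $\epsilon$, in units of $\hbar$ over the dwell time, satisfies $0<|\epsilon|<\pi/2$. The same holds for arbitrary products of elements of $S(E_+)$ and $S^\dag(E_-)$. The value $\pi/2$ is optimal: beyond it the two results differ by a term oscillating with the Heisenberg time, which we compute. By analytic continuation, the diagrams alone determine the random matrix result for all $\epsilon$.
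\end{abstract}
\maketitle

\section{Introduction}

A wave of energy $E$ that enters a cavity through $M$ open channels leaves it with amplitudes given by a unitary $M\times M$ matrix $S(E)$. We take the classical motion inside to be chaotic and the leads to be ideal. We write $\tau_D$ for the dwell time and $T_H=M\tau_D$ for the Heisenberg time. Time-reversal symmetry may be present ($\beta=1$) or broken ($\beta=2$).

The energy dependence of $S$ is measured by the correlation functions
\be\label{Cn}
C_n(\epsilon,M)=\frac1M\left\langle\tr(S_-^\dag S_+)^n\right\rangle,\qquad S_\pm=S\left(E\pm\frac{\epsilon\hbar}{2\tau_D}\right).
\ee
Their derivatives at $\epsilon=0$ give the moments of the time delay matrix $Q=-i\hbar S^\dag dS/dE$.\cite{BK1}

Semiclassically, such averages are sums over sets of trajectories that differ only inside close encounters.\cite{RS,MHBH} At $\epsilon=0$ the resulting expansion in $1/M$ agrees with random matrix theory (RMT) to all orders.\cite{BK3,Nmat,Ntrs} Kuipers and Sieber found the diagrammatic rules for $\epsilon\neq0$,\cite{KS} and Berkolaiko and Kuipers computed the first orders of $C_n$.\cite{BK1,BK2} For $\beta=2$, Novaes\cite{N15} encoded the rules in an integral over $N\times N$ matrices, followed by a limit $N\to0$ that he could justify only perturbatively. He obtained $C_n$ as a Taylor series in $\epsilon$ and checked eight moments of $Q$ against RMT. He later found explicit series in both $\epsilon$ and $1/M$ and proved agreement for every $\langle\tr Q^m\rangle$.\cite{N22} Products of matrix elements\cite{N16} and absorption\cite{N23} have also been treated; see the recent review.\cite{N26}

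All these results are formal series. The coefficients of the series in $\epsilon$ have poles at the physical values of $M$, and we shall see that the series in $1/M$ diverges. Even agreement to all orders would say nothing about terms exponentially small in $M$. In the related problem with a tunnel barrier, the expansion is known to miss such terms.\cite{N26,Araujo} For closed systems, the non-perturbative terms are usually obtained by adding a Riemann--Siegel type relation to the diagrams.\cite{Heusler,KM} The idea closest to ours is due to Braun,\cite{Braun} who recovered a missing oscillatory term in the spectral correlator of spin-$1/2$ systems by Borel summation.

We prove here that, for ideal leads, the diagrams contain the complete random matrix answer. Their Borel sum in $1/M$ equals the RMT correlator at finite $M$, in both symmetry classes, in a range of $\epsilon$ that we determine exactly. To our knowledge the summability, the exact equality and the threshold are new. Along the way we evaluate the limit $N\to0$ rigorously, as a convergent integral of fixed dimension.

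On the RMT side, $C_1$ has long been known from supersymmetry,\cite{VWZ,FSS} and there are exact results for absorbing cavities.\cite{SS,Grabsch} We derive what we need directly. Expansions of determinants in Jack polynomials were applied to cavities by Jarosz, Vidal and Kanzieper.\cite{JVK} The weights on partitions that we meet are degenerate $z$-measures,\cite{BO} and their continuum limit is of the kind found for the Calogero--Sutherland model.\cite{Ha,LPS} Taking the action as integration variable is a standard device.\cite{BH} The diagrammatic rules are our starting point; we do not derive them from the classical dynamics.

Section II states the results. Section III reduces the diagrams to an eigenvalue integral. Section IV takes the limit $N\to0$ and computes the RMT averages. Section V carries out the Borel summation.

\section{Results}

Put
\be
\theta=\beta/2,\qquad s=-i\epsilon,\qquad \kappa_M=\theta M+1-\theta .
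\ee
We allow $\re s\ge0$, where a positive real part describes uniform absorption.

By RMT we mean the stub model.\cite{BB,FS} Let $U$ belong to the circular ensemble of index $\beta$ and dimension $L=M+K$, split it into blocks of sizes $M$ and $K$, and set
\be\label{stub}
S(z)=U_{11}+zU_{12}(1-zU_{22})^{-1}U_{21}.
\ee
Then $S_\pm=S(z_\pm)$ with $z_+=\bar z_-=e^{-Ms/2K}$, and the limit $K\to\infty$ is taken after averaging.

A box $(i,j)$ of a partition $\lambda$ has content $c=j-1-\theta(i-1)$, arm length $\mathsf a$ and leg length $\mathsf l$. With products running over the boxes of $\lambda$, define
\be
(a)_\lambda=\prod(a+c),\qquad e_\lambda=\prod\frac1{(\mathsf a+\theta\mathsf l+1)(\mathsf a+\theta\mathsf l+\theta)},\qquad w_\lambda=e_\lambda\prod_{c\neq0}c^2 .
\ee
Let $\ell(\lambda)$ be the number of rows and $d(\lambda)$ the number of boxes of content zero. Let $k_\lambda$ be the Jack polynomial of parameter $1/\theta$, normalized by $\sum_{\lambda\vdash n}k_\lambda(X)=(\tr X)^n/n!$. For $\ell(\lambda)\le M$ we define $\psi_\lambda(s,M)$ by
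\be\label{psi}
\langle k_\lambda(S_+S_-^\dag)\rangle=(\kappa_M)_\lambda\,k_\lambda(1^M)\,\psi_\lambda .
\ee
Every average of a product of elements of $S_+$ and $S_-^\dag$ is a finite linear combination of the $\psi_\lambda$, as shown in Section III.B. In particular,
\be\label{Cpsi}
C_n=\frac nM\sum_{\lambda\vdash n}c_\lambda\,e_\lambda\,(\kappa_M)_\lambda(\theta M)_\lambda\,\psi_\lambda ,
\ee
where $c_\lambda$ is the product of the contents of all boxes but the first. Only partitions with $d(\lambda)=1$ and $\ell(\lambda)\le M$ contribute.

The diagrams give a formal series $\psi^{\rm sc}_\lambda=\sum_{m\ge|\lambda|}a_m(s)M^{-m}$. Its Borel transform and Borel sum are
\be
B_\lambda(r)=\sum_m\frac{a_m(s)}{(m-1)!}r^{m-1},\qquad \psi^{\rm B}_\lambda=\int_0^\infty e^{-Mr}B_\lambda(r)\,dr .
\ee
We write $C_n^{\rm B}$ for (\ref{Cpsi}) with $\psi^{\rm B}_\lambda$ in place of $\psi_\lambda$. For $M\ge n$ this is also the Borel sum of the semiclassical series of $C_n$ itself.

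\begin{theorem}\label{main}
Let $\beta\in\{1,2\}$, let $\lambda$ be a nonempty partition and let $s\notin(-\infty,0]$. Put $\Theta=\im(s+\log s)$.

(a) If $|\Theta|\ne\pi$, then $B_\lambda$ converges near $r=0$ and continues analytically to a strip around the real axis. It is given by Eq.~(\ref{B}) below.

(b) If $|\Theta|<\pi$ and $\re s\ge0$, then for every integer $M\ge\ell(\lambda)$ the Borel sum converges absolutely and $\psi^{\rm B}_\lambda=\psi_\lambda$.

In particular, $C_n^{\rm B}(\epsilon,M)=C_n(\epsilon,M)$ for all $n$ and $M$ whenever $0<|\epsilon|<\pi/2$.
\end{theorem}

This range cannot be enlarged.

\begin{theorem}\label{stokes}
For $\epsilon>\pi/2$ the Borel sums converge for all $M>0$. For fixed $n$ and $\epsilon$, as $M\to\infty$,
\be\label{jump}
C_n-C_n^{\rm B}=\frac{i\epsilon\,\theta\,(1-i\epsilon)^{n-1}M^{2n-1}}{(n-1)!^2}\left(\frac{-1}{\theta M(1-i\epsilon)^2}\right)^{1/\theta}\frac{\Gamma(M)\,e^{iM\epsilon}}{(iM\epsilon)^M}\left[1+O\!\left(\frac1M\right)\right].
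\ee
The case $\epsilon<-\pi/2$ follows by complex conjugation.
\end{theorem}

The difference has modulus $(e\epsilon)^{-M}$ times a power of $M$. Its phase contains $M\epsilon=(E_+-E_-)T_H/\hbar$, so it is the oscillation associated with the Heisenberg time. We make no claim about summability at $|\epsilon|=\pi/2$.

\begin{corollary}\label{cor}
(a) For every real $\epsilon$, the RMT value $\psi_\lambda(-i\epsilon,M)$ is the boundary value of the function obtained by continuing $\psi^{\rm B}_\lambda$ analytically from $s>0$ to $\re s>0$. Hence the diagrams determine it, including the term (\ref{jump}).

(b) For almost every real $\epsilon$, the semiclassical series of $C_n$ has zero radius of convergence in $1/M$.
\end{corollary}

The link between the two theories is an integral. Given $d\geq1$, let $p=d/\theta$ and $Y=(y_1,\dots,y_p;u_1,\dots,u_d)$. Symmetric functions are evaluated on $Y$ by the rule
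\be
\tr Y^m=\sum_iy_i^m-\frac1\theta\sum_j(-u_j)^m ,
\ee
so that $\det(1+Y)=\prod_i(1+y_i)\prod_j(1-u_j)^{-1/\theta}$. If $g(0)=0$, then $g(Y)$ has entries $g(y_i)$ and $-g(-u_j)$. On $y_1>\dots>y_p>0$, $u_1>\dots>u_d>0$ we use the scale invariant measure
\be\label{measure}
\D Y=A_d\,\frac{\prod_iy_i^{\theta-1}\prod_ju_j^{1/\theta-1}\prod_{i<i'}(y_i-y_{i'})^{2\theta}\prod_{j<j'}(u_j-u_{j'})^{2/\theta}}{\prod_{i,j}(y_i+u_j)^2}\,dy\,du .
\ee
The constant $A_d>0$ is fixed by Lemma \ref{moments}, and $A_1=1$.

\begin{proposition}\label{int}
Let $d=d(\lambda)$, $M\ge\ell(\lambda)$ and $\re s\ge0$. The limit $K\to\infty$ exists, and
\be\label{I}
\psi_\lambda=\frac1{w_\lambda}\int_{u_1<1}\det(1+Y)^{-\kappa_M}\,e^{-\theta Ms\tr Y}\,k_\lambda\!\left(\frac Y{1+Y}\right)\D Y .
\ee
The integral converges absolutely. For $s>0$, its asymptotic expansion as $M\to\infty$ is $\psi^{\rm sc}_\lambda$.
\end{proposition}

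So $C_n$ is a double ($\beta=2$) or triple ($\beta=1$) integral for every $n$. For $n=1$ these are the known integrals,\cite{VWZ,FSS} specialized to ideal leads.

\section{Semiclassical Series}

\subsection{Diagrammatic rules}

Label by $1,\dots,2n$ the ends of $n$ direct trajectories, which have energy $E_+$ and join the ends in the matching $\mathfrak m_0=\{12,34,\dots\}$. Their partners, of energy $E_-$, join the same ends in a possibly different way. For $\beta=2$, all matchings join odd ends to even ends and all permutations preserve parity. The rules\cite{MHBH,KS,BK3} state that
\be\label{rules}
\Big\langle\prod_{k=1}^n(S_+)_{a_{2k-1}a_{2k}}\overline{(S_-)_{b_{2k-1}b_{2k}}}\Big\rangle_{\rm sc}=\sum_{\pi\in S_{2n}}W(\mathfrak m_0,\pi\mathfrak m_0)\prod_{j=1}^{2n}\delta_{b_j,a_{\pi(j)}} .
\ee
Here $W(\mathfrak m,\mathfrak m')$ is a sum over ribbon graphs with $2n$ labelled leaves, whose other vertices have even valence $2q\ge4$. The graphs are oriented for $\beta=2$ and need not be orientable for $\beta=1$. Each ribbon has one direct border and one partner border. The direct borders join the leaves according to $\mathfrak m$, the partner borders according to $\mathfrak m'$, and no border is a closed loop.

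An edge contributes $[M(1+s)]^{-1}$ and a vertex of valence $2q$ contributes $-M(1+qs)$. A graph with $\mathcal E$ edges and $\mathcal V$ internal vertices has order $M^{-(\mathcal E-\mathcal V)}$, and $\mathcal E-\mathcal V\ge\mathcal V+n$. Therefore finitely many graphs contribute at each order, and $a_m(s)$ is a polynomial in $1/(1+s)$ of degree at most $2m$.

\subsection{Jack polynomials}

We use the following published facts. First,\cite{Mac}
\be\label{J1}
k_\lambda(1^N)=(\theta N)_\lambda e_\lambda,\quad \det(1-X)^{-a}=\sum_\lambda(a)_\lambda k_\lambda(X),\quad \prod_{i,j}(1-\zeta_ix_j)^{-\theta}=\sum_\lambda\frac{k_\lambda(\zeta)k_\lambda(x)}{e_\lambda}.
\ee
The term linear in $a$ gives $\tr X^n=n\sum_{\lambda\vdash n}c_\lambda k_\lambda(X)$, and hence (\ref{Cpsi}).

Second, the skew functions in $k_\nu(x,x')=\sum_{\lambda\subset\nu}k_\lambda(x)k_{\nu/\lambda}(x')$ have nonnegative monomial coefficients, and the span of $\{k_\nu:\nu\supset\lambda\}$ is an ideal.\cite{Mac} By branching and the duality $\theta\leftrightarrow1/\theta$, the polynomial $k_\lambda(Y)$ has nonnegative coefficients in $(y;u)$, and degree at most $\ell(\lambda)$ in each $u_j$. Thus, if the entries of $Y'$ are bounded in modulus by $b$ times those of a positive $Y$, then
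\be\label{pos}
|k_\lambda(Y')|\le b^{|\lambda|}k_\lambda(Y).
\ee

Third, in $L$ variables there is the binomial formula\cite{OO1}
\be\label{binom}
\frac{k_\nu(1+x)}{k_\nu(1^L)}=\sum_{\mu\subset\nu}\binom\nu\mu\frac{k_\mu(x)}{k_\mu(1^L)} .
\ee
The coefficients are independent of $L$ and nonnegative,\cite{Sahi} and they vanish unless $\mu\subset\nu$. As a function of $\nu$, $\binom\nu\mu$ is shifted symmetric with leading part $k_\mu$. This means that it is a polynomial of weighted degree $|\mu|$ in the content sums $\pi_m(\nu)=m\sum_{\square\in\nu}c^{m-1}$, where $\pi_m$ has weight $m$, and that its leading part is $k_\mu$ with $\pi_m$ in place of $\tr X^m$.

Fourth, for the Laguerre weight $\prod_{i=1}^Nx_i^{b-1}e^{-\sigma x_i}|\Delta(x)|^{2\theta}$, the average of $k_\mu$ is\cite{For}
\be\label{lag}
(b+\theta N-\theta)_\mu\,k_\mu(1^N)\,\sigma^{-|\mu|}.
\ee

Finally, let $u,v$ be Haar distributed in ${\rm U}(L)$. They are independent for $\beta=2$, while $v=u^T$ for $\beta=1$, in which case the fixed matrices below are symmetric. Schur orthogonality gives, for partitions with at most $L$ rows,\cite{FK}
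\be\label{orth}
\left\langle k_\lambda(T_1uX_1v)\,\overline{k_\mu(T_2uX_2v)}\right\rangle=\delta_{\lambda\mu}\frac{k_\lambda(T_1T_2^\dag)\,k_\lambda(X_1X_2^\dag)}{(\kappa_L)_\lambda\,k_\lambda(1^L)} .
\ee
Both (\ref{stub}) and (\ref{rules}) are invariant under $S_\pm\to uS_\pm v$. In both theories, therefore,
\be
\left\langle(\tr TS_+)^n\,\overline{(\tr TS_-)^n}\right\rangle=n!^2\sum_{\lambda\vdash n}\psi_\lambda\,k_\lambda(TT^\dag).
\ee
Differentiation in $T$ and $\bar T$ gives every correlator of matrix elements. Those with unequal numbers of $S_+$ and $S_-^\dag$ vanish.

\subsection{Matrix integral}

Following Novaes,\cite{N15,Ntrs} let $Z$ be an $N\times N$ matrix, complex for $\beta=2$ and real for $\beta=1$. Put $X=ZZ^\dag$ and $\sigma=\theta M(1+s)$, and let
\be
\lla F\rra=\frac{\int F\,e^{-\theta M\sum_{q\ge1}\frac{1+qs}q\tr X^q}dZ}{\int e^{-\sigma\tr X}dZ},
\ee
expanded by Wick's rule. The two indices of $Z$ run along the two borders of a ribbon. The average of $2n$ matrix elements is then $\sum_{\mathfrak m,\mathfrak m'}W_N(\mathfrak m,\mathfrak m')\delta_{\mathfrak m}\delta_{\mathfrak m'}$, where $\delta_{\mathfrak m}$ pairs the row indices and $\delta_{\mathfrak m'}$ the column indices. The kernel $W_N$ is given by the rules above, except that closed borders are allowed and carry a factor $N$. At each order it is a polynomial in $N$, and $W_0=W$.

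This kernel is invariant under relabelling of the leaves. It therefore acts as a scalar $\widehat W_N(\lambda)$ on each irreducible component of the space spanned by matchings. By the Frobenius formula and its zonal analogue,\cite{Mac} both $k_\lambda(ZZ^\dag)$ and $k_\lambda(S_+S_-^\dag)$ are contractions of $2n$ matrix elements against the projector on the component $\lambda$. The index sums produce Gram matrices that commute with this projector. So each average equals $\widehat W(\lambda)$ times its value for the identity kernel.

The identity kernel describes a Gaussian matrix $G$ with weight $e^{-\theta\tr GG^\dag}$. For $\beta=1$ it is real in the case of $Z$ and complex symmetric in the case of $S$. Equation (\ref{lag}), with $b=\theta$ and $b=1$ respectively, gives
\be
\lla k_\lambda(X)\rra=\theta^{-n}\widehat W_N(\lambda)(a)_\lambda^2e_\lambda,\qquad \psi^{\rm sc}_\lambda=\theta^{-n}\widehat W_0(\lambda),\qquad a=\theta N .
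\ee

For $s>0$ and integer $N$, the Wick series is the large-$M$ expansion of a convergent integral over $0<X<1$, with eigenvalue weight
\be
\prod_ix_i^{\theta-1}(1-x_i)^{\theta M}e^{-\theta Msx_i/(1-x_i)}\,|\Delta(x)|^{2\theta}.
\ee
Substituting $X=Y/(1+Y)$, where for the moment $Y$ is an ordinary matrix, we obtain
\be\label{formal}
\psi^{\rm sc}_\lambda=\lim_{a\to0}\frac{1}{(a)_\lambda^2e_\lambda}\,\mathcal L_a\!\left[\det(1+Y)^{-\kappa_M-2a}e^{\theta M\tr Y}k_\lambda\!\left(\frac Y{1+Y}\right)\right].
\ee
Here $\mathcal L_a$ is the Laguerre average, $\mathcal L_a[k_\mu]=(a)_\mu^2e_\mu\sigma^{-|\mu|}$, applied term by term to the Taylor series of the bracket. Finitely many terms contribute at each order in $1/M$. The underlying identity is one between polynomials in $N$, so the limit is legitimate.

The bracket contains only $k_\mu$ with $\mu\supset\lambda$. To see this, expand in two ways using (\ref{J1}):
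\be\label{two}
\prod_{i=1}^M\det[1+(1-\zeta_i)Y]^{-\theta}=\sum_\mu\frac{k_\mu(\zeta-1)k_\mu(Y)}{e_\mu}=\det(1+Y)^{-\theta M}\sum_\lambda\frac{k_\lambda(\zeta)}{e_\lambda}k_\lambda\!\left(\frac Y{1+Y}\right).
\ee
By (\ref{binom}), $k_\mu(\zeta-1)$ contains only $k_\lambda(\zeta)$ with $\lambda\subset\mu$. The claim then follows from the ideal property.

\section{Exact Solution}

\subsection{The $N\to0$ limit}

Since $(a)_\nu^2e_\nu=a^{2d(\nu)}w_\nu[1+O(a)]$, the limit in (\ref{formal}) selects the partitions with $d(\nu)=d(\lambda)$. For $\beta=2$ and $d=1$ this is the reduction to hooks used by Novaes.\cite{N22}

Fix $d$. We have $d(\nu)=d$ exactly when $\nu$ contains the box $(p+1-1/\theta,d)$ but not the box $(p+1,d+1)$. Let $\eta(\nu)$ be the number of boxes $(i,j)\in\nu$ with $i\ge p+1-1/\theta$ and $j\ge d$. We write $\nu\to Y$ if $\nu_i/\theta K\to y_i$ for $i\le p$ and $\nu'_j/K\to u_j$ for $j\le d$, as $K\to\infty$.

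\begin{lemma}\label{scaling}
Suppose that $|G_K(\nu)|\lesssim K^{-1}\eta(\nu)e^{-\delta|\nu|/K}$ for some $\delta>0$. Suppose also that, for almost every $Y$, $G_K(\nu)\to G(Y)$ whenever $\nu\to Y$. Then $G$ is integrable, and
\be
\sum_{d(\nu)=d}w_\nu G_K(\nu)\to\int G\,\D Y .
\ee
\end{lemma}

\begin{proof}
Put $\alpha_i=\max(\nu_i-d,0)$ for $i\le p$ and $\gamma_j=\max(\nu'_j-p,0)$ for $j\le d$. Suppose first that $\nu$ contains the rectangle with $p$ rows and $d$ columns, so that $(\alpha,\gamma)$ determines it. The boxes to the right of the rectangle contribute $(\theta p)_\alpha^2e_\alpha$ to $w_\nu$. With $l_i=\alpha_i+\theta(p-i)$, this is a constant times
\be
\prod_{i<i'}\frac{\Gamma(l_i-l_{i'}+1)\Gamma(l_i-l_{i'}+\theta)}{\Gamma(l_i-l_{i'})\Gamma(l_i-l_{i'}+1-\theta)}\prod_i\frac{\Gamma(l_i+\theta)}{\Gamma(l_i+1)} .
\ee
The boxes below the rectangle give the same expression for $\gamma$, with $(1/\theta,d)$ in place of $(\theta,p)$. The box $(i,j)$ of the rectangle gives a constant divided by two positive hook lengths, each equal to $\alpha_i+\theta\gamma_j+O(1)$. By Stirling's formula, $(\theta K)^pK^dw_\nu$ tends to the density in (\ref{measure}) as $\nu\to Y$. This defines $A_d$.

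If $\nu$ does not contain the rectangle, then $\theta=1/2$ and $\alpha_p=0$. Completing row $p$ leaves $(\alpha,\gamma)$ unchanged and alters $w_\nu$ by a bounded factor. There are at most $d$ such $\nu$ for each $(\alpha,\gamma)$.

It remains to dominate the sum. Let $x_1\le\dots\le x_{p+d}$ be the numbers $(1+\alpha_i)/K$ and $(1+\gamma_j)/K$ in increasing order. Suppose that the first $m$ of them come from $b_m$ rows and $f_m$ columns, and put $E_m=(\theta b_m-f_m)^2/\theta$. Bound each difference from above, and each sum from below, by a constant times its larger member. Then $x_m$ acquires the exponent $E_m-E_{m-1}-1$. Since $E_0=E_{p+d}=0$,
\be\label{dom}
K^{p+d}w_\nu\lesssim\prod_{m<p+d}\left(\frac{x_m}{x_{m+1}}\right)^{E_m}\prod_m\frac1{x_m}.
\ee
Let $m_0\ge1$ be the first index with $E_{m_0}=0$. The first $m_0$ variables include at least $1/\theta$ rows and one column, so
\be
\frac{\eta(\nu)}K\le3x_{m_0}=3x_{p+d}\prod_{m\ge m_0}\frac{x_m}{x_{m+1}} .
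\ee
After multiplication by the bound on $G_K$, every ratio $x_m/x_{m+1}$ has a positive exponent, and there is a factor $x_{p+d}e^{-\delta x_{p+d}}$. The result is integrable. It changes by a bounded factor within each lattice cell $\prod_m[x_m,x_m+1/K)$. Dominated convergence concludes the proof.
\end{proof}

If $d(\mu)\ge d(\nu)=d$, then
\be\label{bb}
0\le\binom\nu\mu\lesssim\eta(\nu)|\nu|^{|\mu|-1},\qquad (\theta K)^{-|\mu|}\binom\nu\mu\to k_\mu(Y)\quad\text{as }\nu\to Y .
\ee
For the bound, remove the $\eta$ boxes from $\nu$. The remaining diagram does not contain $\mu$, so its binomial coefficient vanishes, while each $\pi_m$ has changed by at most $m\eta|\nu|^{m-1}$. The limit follows from $\pi_m(\nu)/(\theta K)^m\to\tr Y^m$.

\begin{lemma}\label{moments}
If $d(\mu)\ge d$ and $\sigma>0$, then
\be
\lim_{a\to0}a^{-2d}\mathcal L_a[k_\mu]=\int k_\mu(Y)\,e^{-\sigma\tr Y}\D Y .
\ee
\end{lemma}

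\begin{proof}
Expand $\det[1-\xi(1+X)]^{-a}=(1-\xi)^{-aN}\det[1-\xi X/(1-\xi)]^{-a}$ by (\ref{J1}) and (\ref{binom}), with $a=\theta N$. The coefficient of $k_\mu(X)$ gives
\be
\sum_\nu(a)_\nu^2e_\nu\,\xi^{|\nu|}\binom\nu\mu=(1-\xi)^{-a^2/\theta}\left(\frac\xi{1-\xi}\right)^{|\mu|}(a)_\mu^2e_\mu .
\ee
Each power of $\xi$ has coefficients polynomial in $a$, so this holds for all $a$. Take the coefficient of $a^{2d}$, put $\xi=e^{-\sigma/\theta K}$ and divide by $(\theta K)^{|\mu|}$. The result follows from (\ref{bb}) and Lemma \ref{scaling}.
\end{proof}

For $\mu=(1)$ and $\sigma=1$, the lemma says that the integral equals $1/\theta$. For $\theta=1$ it is $A_1$. For $\theta=1/2$, the substitution $y_i=u\tan^2\phi_i$ turns it into $4A_1\int_{\phi_1>\phi_2}(\sin^2\phi_1-\sin^2\phi_2)=2A_1$. Thus $A_1=1$ in both classes.

\subsection{Angular integration}

We turn to RMT, at first with $K$ finite and $|z_\pm|<1$. Let $T$ be an $M\times M$ matrix of norm less than one, symmetric if $\beta=1$. A Schur complement gives
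\be
\det[1-(T\oplus z1_K)U]=\det(1-zU_{22})\det[1-TS(z)].
\ee
Raise this to the power $-a$, with $a$ real, at $z=z_+$. Multiply by the conjugate expression at $z=z_-$, and average.

On the left we use (\ref{J1}) and (\ref{orth}) in dimension $L$. On the right we use them in dimension $M$, since $U\to(u\oplus1)U(v\oplus1)$ fixes $U_{22}$ and sends $S$ to $uSv$. With $\rho=z_+\bar z_-$ and $\chi=\det(1-z_+U_{22})^{-a}\,\overline{\det(1-z_-U_{22})^{-a}}$, this yields
\be
\sum_{\ell(\nu)\le L}\frac{(a)_\nu^2}{(\kappa_L)_\nu}k_\nu(TT^\dag\oplus\rho1_K)=\sum_{\ell(\lambda)\le M}(a)_\lambda^2\,k_\lambda(TT^\dag)\frac{\langle\chi\,k_\lambda(S_+S_-^\dag)\rangle}{(\kappa_M)_\lambda k_\lambda(1^M)} .
\ee
Compare the coefficients of $k_\lambda(TT^\dag)$ and cancel $(a)_\lambda^2$. The average is holomorphic in $(a,z_+,\bar z_-)$, so we may set $a=0$ in each Taylor coefficient. Then $\chi=1$ and, with $n=|\lambda|$,
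\be\label{finite}
\psi^{(K)}_\lambda=\sum_{\nu\supset\lambda,\ \ell(\nu)\le L}\frac{\prod_{\square\in\nu/\lambda}c^2}{(\kappa_L)_\nu}\,k_{\nu/\lambda}(1^K)\,\rho^{|\nu|-n}.
\ee

The coefficients are nonnegative, and $S(z)$ is a contraction that is unitary for $|z|=1$. Hence (\ref{finite}) extends to $|\rho|=1$, and $\Phi_K(s)=(\kappa_M)_\lambda\psi^{(K)}_\lambda$, with $\rho=e^{-Ms/K}$, is the Laplace transform of a probability measure on $[0,\infty)$.

\subsection{Proof of Proposition \ref{int}}

Let $s>0$. Only terms with $d(\nu)=d(\lambda)$ survive in (\ref{finite}). It can be written as $w_\lambda^{-1}\sum w_\nu G_K(\nu)$, where
\be
G_K(\nu)=\rho^{|\nu|-n}\,\frac{(\theta L)_\nu}{(\kappa_L)_\nu}\,\frac{e_\lambda k_{\nu/\lambda}(1^K)}{k_\nu(1^L)}
\ee
for $\ell(\nu)\le L$, and $G_K=0$ otherwise.

The middle factor is at most $1$. To bound the last one, expand $k_\nu(1+x,1^K)=\sum_\mu k_\mu(1+x)k_{\nu/\mu}(1^K)$ by (\ref{binom}), with $x$ in $M$ variables, and take the coefficient of $k_\lambda(x)$. All terms are nonnegative, and keeping only $\mu=\lambda$ gives
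\be
\frac{e_\lambda k_{\nu/\lambda}(1^K)}{k_\nu(1^L)}\le\frac1{(\theta L)_\lambda}\binom\nu\lambda .
\ee
Together with (\ref{bb}), this is the bound required by Lemma \ref{scaling}.

Now let $\nu\to Y$. If $u_1>1$, then $G_K$ eventually vanishes. If $u_1<1$, the first factor tends to $e^{-\theta Ms\tr Y}$. The second tends to $\det(1+Y)^{\theta-1}$, because $\sum_{\square\in\nu}(\theta L+c)^{-1}\to\log\det(1+Y)$. For the third we use Theorem 1.1 of Okounkov and Olshanski.\cite{OO2} In our notation it states that
\be
\frac{k_\nu(\zeta_1,\dots,\zeta_M,1^K)}{k_\nu(1^L)}\to\prod_{i=1}^M\det[1+(1-\zeta_i)Y]^{-\theta},
\ee
uniformly for $|\zeta_i|=1$. Taking the coefficient of $k_\lambda(\zeta)$ and using (\ref{two}), we find that the third factor tends to $\det(1+Y)^{-\theta M}k_\lambda(Y/(1+Y))$. This proves (\ref{I}) for $s>0$.

To reach $\re s\ge0$ we need tightness. For $s>0$, the eigenvalues of $R=S_+S_+^\dag$ lie in $[0,1]$. The ratio $k_\lambda(R)/k_\lambda(1^M)$ is a convex combination of monomials of degree $n$ in them, so it is at least $(\det R)^n$. Moreover,
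\be
|\det S(z)|=\left|\frac{\det(z-U_{22}^\dag)}{\det(1-zU_{22})}\right|
\ee
is the modulus of a Blaschke product of degree $K$, and the law of $S(z)$ depends only on $|z|$. Averaging over the phase of $z$ gives $\langle\log\det R\rangle\ge K\log\rho=-Ms$. By Jensen's inequality, $\Phi_K(s)\ge e^{-nMs}$ for all $K$.

The probability measures therefore converge weakly to a probability measure, and $\Phi_K$ converges on $\re s\ge0$. The integrand in (\ref{I}) is nonnegative for $s\geq0$, so by monotone convergence the integral is finite at $s=0$. Both sides of (\ref{I}) are then holomorphic for $\re s>0$ and continuous up to the imaginary axis. Hence they agree on $\re s\ge0$.

Finally, let $s>0$ and $M\to\infty$ in (\ref{I}). The region $\tr Y>\delta$ is exponentially small, since $\det(1+Y)\ge1$ and the integral converges at $M=\ell(\lambda)$. Near the origin put $Y=r\hat Y$ with $\theta\tr\hat Y=1$. Scale invariance gives $\D Y=r^{-1}dr\,d\hat Y$. By (\ref{pos}), $k_\lambda(Y/(1+Y))$ is holomorphic in small $r$ and is $O(|r|^nk_\lambda(\hat Y))$. By Lemma \ref{moments}, $k_\lambda(\hat Y)d\hat Y$ is a finite measure.

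Laplace's method thus applies to the integral over $r$, uniformly in $\hat Y$. It integrates the Taylor series of the bracket in (\ref{formal}), at $a=0$, against $w_\lambda^{-1}e^{-\sigma\tr Y}\D Y$. By Lemma \ref{moments} this is exactly (\ref{formal}). \qed

\section{Borel Summation}

\subsection{The Borel transform}

The number of channels enters (\ref{I}) only through $e^{-\theta M\tr V(Y)}$, where
\be
V(x)=\log(1+x)+sx .
\ee
The inverse function of $V$ is
\be
f_s(t)=\frac{\omega(t+s+\log s)}{s}-1,\qquad f_s'=\frac{1+f_s}{1+s+sf_s}.
\ee
Here $\omega$ is the Wright function,\cite{CJ} the inverse of $z\mapsto z+\log z$. It maps the plane slit along $\{x\pm i\pi:x\le-1\}$ conformally onto the plane slit along $(-\infty,0]$. It satisfies $\omega(z)\sim e^z$ as $\re z\to-\infty$ between the slits, and $\omega(z)\sim z$ at infinity in the other horizontal directions.

If $|\Theta|\neq\pi$, it follows that $f_s$ is holomorphic and injective on a strip around the real axis, and omits the value $-1$. Its divided differences $f_s[x,x']=(f_s(x)-f_s(x'))/(x-x')$ are holomorphic and nonzero there.

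Put $Y=f_s(\Xi)$, with $\Xi=(t_1,\dots,t_p;v_1,\dots,v_d)$, and define
\be
H_s(\Xi)=\frac{\D Y}{\D\Xi}\,\det(1+Y)^{\theta-1}\,k_\lambda\!\left(\frac Y{1+Y}\right).
\ee
By (\ref{measure}), the ratio of measures is a product of powers of $f_s'(x)$, $f_s[x,0]$ and $f_s[x,x']$, where $x$ and $x'$ run over the points $t_i$ and $-v_j$. It is holomorphic when these points lie in the strip, and we choose the branch that equals $1$ at $\Xi=0$. We claim that
\be\label{B}
B_\lambda(r)=\frac1{w_\lambda r}\int_{\theta\tr\hat\Xi=1}H_s(r\hat\Xi)\,d\hat\Xi .
\ee

The entries of $\hat\Xi$ lie in $[0,2]$, and (\ref{pos}) gives $|H_s(r\hat\Xi)|\lesssim|r|^nk_\lambda(\hat\Xi)$, locally uniformly in $r$ and $s$. So the right side of (\ref{B}) is holomorphic for $r$ in a strip around the real axis.

For $s>0$, $f_s$ is an increasing bijection from $\mathbb R$ to $(-1,\infty)$. The change of variables then turns (\ref{I}) into $\int_0^\infty e^{-Mr}B_\lambda(r)dr$, with $B_\lambda\ge0$ given by (\ref{B}). By Watson's lemma and Proposition \ref{int}, the Taylor coefficients of (\ref{B}) are $a_m(s)/(m-1)!$. These coefficients depend only on the germ of $V^{-1}$ at the origin, so they are holomorphic for $s\neq-1$. The identity therefore holds for all the $s$ considered. This proves Theorem \ref{main}(a), and part (b) for $s>0$.

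\subsection{Below the threshold}

Let $s$ range over a compact subset of $\mathcal U=\{|\Theta|<\pi\}$. We compare $f_s$ with $f_1$. The asymptotics of $\omega$ give, for small $\delta$ and $|\im x|\le2\delta$,
\be
|1+f_s(x)|\asymp1+f_1(\re x),\qquad |f_s'(x)|\asymp f_1'(\re x).
\ee
Integrating along a segment, we obtain $|f_s[x,x']|\lesssim f_1[\re x,\re x']$.

Negative powers of divided differences occur in $H_s$ only for $f_s[t_i,-v_j]$ and $f_s[t_i,0]$. Suppose that $t$ and $v$ lie in the region $|\im x|\le\delta\min(\re x,2)$. Then
\be
|f_s(t)-f_s(-v)|\asymp\re t+\min(\re v,1).
\ee
Indeed, $f_s$ is injective with nonzero derivative, it behaves like $t/s$ at the right end of the strip, and it tends to the omitted value $-1$ at the left end. The same estimate holds for $f_1$. Taking $t=0$ or $v=0$, it also gives $|f_s(x)|\asymp|f_1(\re x)|$ at these points.

Combining these bounds with (\ref{pos}), we get $|H_s(r\hat\Xi)|\lesssim H_1(\hat\Xi\,\re r)$, and hence
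\be\label{comp}
|B_\lambda(r;s)|\lesssim B_\lambda(\re r;1)\qquad\text{for }|\im r|\le\delta\min(\re r,1).
\ee
At $s=1$ the Laplace integral converges for $M\ge\ell(\lambda)$. So it converges absolutely throughout $\mathcal U$, and is holomorphic there.

It equals $\psi_\lambda$ for $s>0$. The set $\mathcal U\cap\{\re s>0\}$ is connected, because $\Theta$ increases along each vertical line and vanishes on the real axis. The equality therefore holds on this set and, by continuity, at the points of $\mathcal U$ on the imaginary axis. There $|\Theta|=|\epsilon|+\pi/2$, so these are the points with $0<|\epsilon|<\pi/2$. This completes the proof of Theorem \ref{main}.

By (\ref{comp}) and Cauchy's formula, all derivatives of $B_\lambda$ also have convergent Laplace integrals. Borel summation thus commutes with the polynomial prefactors in (\ref{Cpsi}), as stated in Section II.

\subsection{Above the threshold}

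Let $s=-i\epsilon$ with $\epsilon>\pi/2$. Now $f_s(t)\sim t/s$ and $f_s'\to1/s$ at both ends of the strip. The divided differences are bounded above and below, and $|1+f_s|$ is bounded below. So $B_\lambda$ grows at most polynomially in a strip, and the Borel sum converges for all $M>0$.

The Borel sum is the integral (\ref{I}) taken with $y_i\in f_s(\mathbb R_+)$ and $-u_j\in f_s(\mathbb R_-)$. Solving $\im V=0$, we find that $f_s(\mathbb R)$ is the curve
\be\label{curve}
1+x=\left(1+\frac\phi\epsilon\right)(1+i\tan\phi),\qquad|\phi|<\frac\pi2 .
\ee
Both $y_i$ and $u_j$ thus run from $0$ to infinity inside the first quadrant, and are asymptotically vertical. This is the origin of the threshold. For $\epsilon<\pi/2$ the curve ends at $x=-1$, which is the physical endpoint $u=1$. For $\epsilon>\pi/2$ it misses that point.

For $C_n$ we need only $d=1$, with a single variable $u$. When $y_i$ and $u$ are in the first quadrant, $|y_i+u|\ge(|y_i|+|u|)/\sqrt2$. The integrand is holomorphic there, and the bound (\ref{dom}), applied to the moduli, controls it near the origin. Also $|e^{iM\epsilon\theta y_i}|\le1$, and the other factors decay faster than $1/|y_i|$. At fixed $u\in(0,1)$ we may therefore move the ordered $y$ integrations onto the curve (\ref{curve}).

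At fixed $y$, the integrand is a polynomial in $u$ times $e^{iM\epsilon u}\prod_i(y_i+u)^{-2}$, because $M\ge\ell(\lambda)$. We may replace the segment $[0,1]$ by the contour of the Borel sum, followed by the vertical ray from $1+i\infty$ to $1$. Consequently, $\psi_\lambda-\psi^{\rm B}_\lambda$ is exactly the integral (\ref{I}) with the $y_i$ on (\ref{curve}) and $u$ on this ray.

On the ray,
\be\label{gamma}
\int_{1+i\infty}^1(1-u)^{M-1}e^{iM\epsilon u}du=\frac{\Gamma(M)e^{iM\epsilon}}{(iM\epsilon)^M}.
\ee
After normalization the integrand is a Gamma density, which concentrates at $u_*=1+i/\epsilon$ with mean $u_*$ and variance $O(1/M)$. At that point $u_*/(1-u_*)=-(1+s)$. The $y_i$ concentrate at the scale $1/M$.

Since $k_\lambda$ has degree at most $\ell(\lambda)$ in its last variable, it is of order $M^{\ell(\lambda)-n}$. Only $\lambda=(1^n)$ contributes to leading order. For this partition $c_\lambda=(-\theta)^{n-1}(n-1)!$ and $k_\lambda(0;x)=(x/\theta)^n/n!$. Using $w_\lambda=e_\lambda c_\lambda^2$, the prefactor in (\ref{Cpsi}) times $k_\lambda/w_\lambda$ becomes
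\be\label{f1}
-\frac{\theta M^{2n-1}(1+s)^n}{(n-1)!^2}.
\ee
The $y$ integral gives, to leading order,
\be\label{f2}
\int\prod_iy_i^{\theta-1}e^{-\sigma y_i}\prod_{i<i'}(y_i-y_{i'})^{2\theta}\,dy=\sigma^{-1/\theta},\qquad\sigma=\theta M(1+s).
\ee
The remaining powers of $u$ and $1-u$ give
\be\label{f3}
\frac1{u_*}\left(\frac{1-u_*}{u_*}\right)^{1/\theta}=\frac s{1+s}\left(\frac{-1}{1+s}\right)^{1/\theta}.
\ee
All corrections are of relative order $1/M$. The product of (\ref{gamma})--(\ref{f3}) is (\ref{jump}), which proves Theorem \ref{stokes}.

\subsection{Proof of Corollary \ref{cor}}

Part (a) follows from Theorem \ref{main}, since $\psi_\lambda$ is holomorphic for $\re s>0$ and continuous up to the imaginary axis.

For part (b), recall that the coefficient of $M^{-m}$ in the series of $C_n$ is a polynomial of degree $O(m)$ in $\xi=1/(1-i\epsilon)$. Suppose that the radius of convergence were positive on a set of $\epsilon$ of positive measure. These polynomials would then be bounded by $b^{m+1}$, for some $b$, on a compact subset of positive length of the circle traced by $\xi$. Such a set has positive capacity. By the Bernstein--Walsh inequality,\cite{Ran} the same bound would hold for $|\xi|\le2$, with a larger $b$.

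For all large $M$ the series would then converge to a real analytic function of $\epsilon$, which would equal $C_n^{\rm B}$. But $C_n$ is also real analytic for $\epsilon>0$, as one sees by rotating the $y$ contours in (\ref{I}) to the positive imaginary axis. The two functions agree for $0<\epsilon<\pi/2$, so they would agree for all $\epsilon>0$. This contradicts (\ref{jump}). \qed

\end{document}
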